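\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Charge stiffness of a Hubbard ring with a barrier:
a proof of the enhancement by repulsion and of its maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flux dependence of the ground state energy, and hence the
Kohn charge stiffness $D_c$, of a long one-dimensional (1D) Hubbard ring with
one weak link of any strength. The result is proved by a convergent
renormalization group expansion for bounded $\lambda=U\ln L/\pi v>-1$, where
all orders in $U$ contribute equally. Away from half filling the ring responds,
up to $O(1/\ln L)$, like a free ring whose ratio of transmission to reflection
amplitude has been multiplied by $(1+\lambda)^{3/4}e^{-\lambda/4}$. Attraction
therefore {\em suppresses} $D_c$, while repulsion {\em enhances} it for
$\lambda<5.71$, with a maximum at $U\simeq2\pi v/\ln L$ for every barrier
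strength. At half filling the factor is $(1-\lambda^2)^{3/4}$, and both signs
of $U$ suppress $D_c$.
\end{abstract}
\maketitle

A single barrier in a 1D Fermi system continues to attract attention.
Rings with a tunable weak link can now be built from cold atoms~\cite{polo},
and the barrier is also the simplest probe that tells a Luttinger liquid from a
Fermi liquid. According to Kane and Fisher~\cite{kane} and Furusaki and
Nagaosa~\cite{furu}, repulsion eventually makes the barrier opaque. Li and
Xie~\cite{li}, however, diagonalized an 8-site Hubbard ring and found that a
small repulsion raises the charge stiffness and that attraction lowers it.
A related nonmonotonic behavior of the conductance follows from a summation of
leading logarithms~\cite{myg} and from a truncated functional renormalization
group (RG)~\cite{ande}. These methods do not bound the terms that they omit.
Convergent RG expansions exist for the clean Hubbard chain~\cite{bfm}, and for
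spinless Fermions with a boundary if a nonlocal counterterm is added to the
Hamiltonian~\cite{anti}. To our knowledge, the renormalization of a barrier has
not been proved for an interacting lattice model of this kind.

Here we prove an asymptotic formula, with an error bound, for the ground state
energy of the Hubbard ring with a weak link. It holds for every strength of the
link and every flux, and in a range of interactions wide enough to contain the
rise of $D_c$, its maximum, and its fall. The main new step is an exact change
of the noninteracting reference system, which lets the barrier follow the RG
flow while the remaining interaction stays small.

The Hamiltonian on a ring of $L$ sites is
\begin{equation}
H=-\sum_{x\sigma}t_x\,(e^{i\Phi/L}c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.})
+U\sum_x n_{x\uparrow}n_{x\downarrow},
\end{equation}
with $t_0=t'$ and $t_x=1$ otherwise. Let $E(\Phi)$ be its ground state energy
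for $N=2n$ particles, and $D_c=(L/2)E''(0)$ the charge stiffness~\cite{kohn}.
Put $k_F=\pi n/L$, $v=2\sin k_F$, and $\lambda=U\ln L/\pi v$, and define
$\theta_\lambda\in(0,\pi/2)$ by
\begin{equation}
\tan\theta_\lambda=\frac{2t'\sin k_F}{1-t'^2}\,
(1+\lambda)^{3/4}e^{-\lambda/4}.
\label{theta}
\end{equation}
{\em Let $t'$, $n/L$, and $\lambda$ lie in compact subsets of $(0,1)$,
$(0,1)\setminus\{\frac12\}$, and $(-1,\infty)$, respectively. Then for large $L$}
\begin{equation}
E(\Phi)-E(\pi/2)=\frac{v}{\pi L}\Big\{\arccos^2\big[(-1)^{n+1}
\sin\theta_\lambda\cos\Phi\big]-\frac{\pi^2}{4}+O\big(|U|+L^{-1}\big)\Big\},
\label{main}
\end{equation}
{\em uniformly in all parameters, and the estimate may be differentiated twice
in $\Phi$. In particular, for odd $n$,}
\begin{equation}
D_c=\frac v\pi\Big(\frac\pi2-\theta_\lambda\Big)\tan\theta_\lambda+O(1/\ln L),
\label{dc}
\end{equation}
{\em and the error in $D_c(U)-D_c(0)$ is $O(|U|)$.} For even $n$ the same
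formula gives the curvature at the minimum $\Phi=\pi$.

The main term of Eq.~(\ref{dc}) increases with $\theta_\lambda$. In a long ring
attraction thus lowers $D_c$, and repulsion raises it up to the root
$\lambda\simeq5.71$ of $(1+\lambda)^3=e^\lambda$. The maximum lies at
$\lambda=2+O((\ln L)^{-1/2})$, where $\tan\theta_\lambda$ has gained the factor
$3^{3/4}e^{-1/2}\simeq1.38$, whatever $t'$ and the density. If
$\lambda\to\infty$ after $L\to\infty$, then $D_c\to0$. We now prove
Eq.~(\ref{main}).

We begin with free Fermions, which supply our reference systems. On the infinite
chain the reflection $x\to1-x$ splits the one-particle problem into an even and
an odd half chain. Their scattering states are $\chi_\pm(k,x)=\sin(kx+\eta_\pm)$
to the right of the barrier. We write $\theta=\eta_+-\eta_-$ and
$\Sigma=\eta_++\eta_-$; the transmission probability is $\sin^2\theta$. The bare
link has $\eta^0_\pm=-\arg(1\mp t'e^{ik})$, so that
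$\tan\theta^0=2t'\sin k/(1-t'^2)$. On the ring we gauge the flux onto the bond
opposite the barrier. Matching plane waves gives the levels,
\begin{equation}
\sin\xi=\sin\theta\cos\Phi,\qquad \xi=k(L+1)+\Sigma .
\label{levels}
\end{equation}
From now on $k_F$ is the solution of $\xi=(n+\frac12)\pi$ for the bare link,
which differs from $\pi n/L$ by $O(1/L)$. At $\Phi=\pi/2$ the levels are
$\xi=\pi,\dots,L\pi$, and as $\Phi$ varies they stay at least ${\rm const}/L$
away from $k_F$. Exactly $n$ of them lie below it. Energies are measured from the
Fermi level, $e(k)=2\cos k_F-2\cos k$, and $\eta_\pm$ and $\chi_\pm$ are taken at
$k_F$ unless $k$ is displayed.

We need barriers with other phase shifts as well. Choose a bounded $x_0\geq1$ with
$k_Fx_0+\Sigma^0/2\in[\pi/4,3\pi/4]$ modulo $\pi$. At the site $x_0$ of the two
half chains add the potentials
$\sin k_F[\cot(k_Fx_0+\eta_\pm)-\cot(k_Fx_0+\eta^0_\pm)]$. The resulting
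one-particle Hamiltonian $h[\eta]$ is real and reflection symmetric, and has a
barrier of finite range with phase shifts $\eta_\pm$. It is smooth in $\eta$ when
$\theta$ is in a compact subset of $(0,\pi/2)$ and $\Sigma$ is near $\Sigma^0$,
and differentiation gives
\begin{equation}
\langle\chi_\pm|dh|\chi_\pm\rangle=-v\,d\eta_\pm .
\label{born}
\end{equation}
On the ring $\det(-i\omega+h)$ is linear in $\cos\Phi$. By Eq.~(\ref{levels}) its
ratio to the value at $\Phi=\pi/2$ is $1-\sin\theta\cos\Phi/\sin\xi$, taken at
$e(k)=i\omega$. This tends to 1 exponentially in $L|\omega|$, and
$\xi=(n+\frac12)\pi+iL\omega/v+O(|\Sigma-\Sigma^0|+|\omega|+L\omega^2)$.
With $c=(-1)^{n+1}\sin\theta\cos\Phi$, the flux-dependent part of the grand
potential of both spins is therefore~\cite{gogo}
\begin{equation}
-\frac{v}{\pi L}\int_{-\infty}^{\infty}dy\,\ln\Big(1+\frac c{\cosh y}\Big)
=\frac v{\pi L}\Big(\arccos^2c-\frac{\pi^2}4\Big).
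\label{free}
\end{equation}
The errors are $O(|\Sigma-\Sigma^0|/L)$, and a term that is $O(L^{-2})$ together
with its derivatives in $\eta$ and $\Phi$. For $\theta\to\pi/2$ we recover the
clean value $D_c=v/\pi$.

We also need bounds on one-particle kernels. Let $X=(x,\tau)$, let $f$ be smooth
with compact support, and let $f_\Lambda(X,Y)$ be the kernel of
$f(\omega/\Lambda,h/\Lambda)$ for small $\Lambda$. For every $s$,
\begin{equation}
|f_\Lambda(X,Y)|\leq C\Lambda^2(1+\Lambda|X-Y|)^{-s}.
\label{kernel}
\end{equation}
The difference from the clean chain, and the derivative in $\eta$, obey the same
bound with $|X-Y|+|x|+|y|$ in place of $|X-Y|$. We call such kernels {\em pinned}.
On a ring with $L\Lambda\geq1$ and inverse temperature $\beta\geq L$,
Eq.~(\ref{kernel}) still holds. After a local gauge transformation the kernel
differs from that of the chain by the same bound times $(L\Lambda)^{-s}$, and so do
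its derivatives in $\Phi$.

To see this, consider the resolvent at a complex energy with imaginary part $y$
near the Fermi level. On the chain it is a direct wave $e^{ik|x-x'|}$ plus a
scattered wave $e^{ik(|x|+|x'|)}$, with bounded amplitudes that are smooth in
$\eta$, and ${\rm Im}\,k\geq c_1|y|$. On the ring one adds the geometric series of
waves that go around it, which is $O(e^{-c_1|y|L/2})$ times a power of
$1+1/|y|L$. The Helffer-Sj\"ostrand formula~\cite{davi} writes $f$ as an integral
of the resolvent over a region of size $\Lambda$, with a weight
$O(\Lambda^{-1}|y/\Lambda|^{s'})$ for any $s'$. This gives the decay in space, and
integration by parts in $\omega$ gives the decay in time.

We turn to the interacting ring. Put $u=|U|$, $G=(\partial_\tau+h)^{-1}$, and
$\mu=-2\cos k_F-\tilde\nu$. The grand partition function is the free one times the
Grassmann Gaussian average of $e^{-V}$ with covariance $G$, where $V$ is the
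Hubbard term plus $\tilde\nu\bar\psi\psi$~\cite{salm}. Let
$\Lambda_j=\Lambda_0\gamma^{-j}$, and stop at the $J$ for which
$1\leq L\Lambda_J<\gamma$. Thus $Ju\leq C$. We choose first $\Lambda_0$ small, then
$\gamma\geq4$ large, and last $L$ large, which makes $u$ small. Constants $C$ may
depend on $\gamma$, but constants $C_0$ may not. Take a smooth $\vartheta$ equal to 1
on $[0,1]$ and to 0 on $[4,\infty)$, and set
\begin{equation}
P_j=\vartheta\Big(\frac{\omega^2+h^2}{\Lambda_j^2}\Big),\quad
\Pi_j=\vartheta\Big(\frac{\omega^2+h^2}{4\Lambda_j^2}\Big),\quad
\Gamma_j=(P_j^2-P_{j+1}^2)G .
\end{equation}
Then $\Pi_jP_j=P_j$ and $P_j\Pi_{j+1}=\Pi_{j+1}$. We write $W\circ\Pi$ for
$W(\bar\psi\Pi,\Pi\psi)$, and
${\cal E}_\Gamma(V)=-\ln\int d\mu_\Gamma(\zeta)e^{-V(\psi+\zeta)}$ for the effective
interaction. Its field-independent term is set aside as a contribution to the
energy. The first step gives $V_0={\cal E}_{(1-P_0^2)G}(V)\circ\Pi_0$.

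After $j$ steps we have a barrier $\eta_j$ and must average
$e^{-V_j\circ P_j}$ with covariance $G[\eta_j]$. We drop the index $j$ and mark the
quantities of step $j+1$ by a prime. Let $\delta=h[\eta']-h[\eta]$, which has finite
rank. The free action of $h[\eta]$ is that of $h[\eta']$ minus $\bar\psi\delta\psi$.
Split $G'=P'^2G'+A$ and complete the square in the field with covariance $A$. With
$T=\delta(1-A\delta)^{-1}$ this gives the exact recursion
\begin{align}
V'&={\cal E}_\Gamma(V)\big(\bar\psi\Pi'(1+TA)P,\;P(1+AT)\Pi'\psi\big)
-\bar\psi\Pi'T\Pi'\psi,\nonumber\\
\Gamma&=P(A+ATA)P .
\label{step}
\end{align}
The free partition function of $h[\eta]$ is replaced by that of $h[\eta']$ times
$\det(1-A\delta)$. Only the flux dependence of these determinants is needed, and for
it the frequency sums converge absolutely.

For $\delta=0$, Eq.~(\ref{step}) is $V'={\cal E}_{\Gamma_j}(V)\circ\Pi'$. {\em A small
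$\delta$ changes $\Gamma$ and the substitution of the fields by pinned kernels of
relative size $O(\delta)$, and $\Pi'T\Pi'=\Pi'\delta\Pi'+O(\delta^2)$.} Indeed, $A$ is
the sum of the $\Gamma_i$ with $i\leq j$ and of $(1-P_0^2)G$. The last is bounded and
decays faster than any power, being a smooth function of $h$. By Eq.~(\ref{kernel}),
$A$ has $L^1$ norm $O(1/\Lambda)$ with any weight $(1+\Lambda|X-Y|)^s$. So $PA$ has size
$\Lambda$ and range $1/\Lambda$. The slice $i$ contributes a pinned term of size
$\Lambda(\Lambda/\Lambda_i)^2$ to $P(\partial_\eta A)P$, and this is summable. Only the
block of $A$ on the barrier sites enters $T$. It is bounded at all frequencies, since
the local density of states is smooth at the Fermi level, and its $s$th derivative in
$\omega$ is $O(\Lambda^{-s})$. As $T$ always occurs next to a frequency cutoff, it acts as
a kernel of time range $1/\Lambda$ and $L^1$ norm $O(\delta)$. This proves the assertion.

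For $W$ with kernels $W_m$ of degree $2m$ in the fields, define
\begin{equation}
\|W\|=\sum_{m\geq1}r^{2m}\Lambda^{m-2}\max_i\sup_{X_i}
\int\prod_{l\neq i}dX_l\;|W_m|\,(1+\Lambda d)^4 .
\label{norm}
\end{equation}
Here $d$ is the diameter of the set of arguments, and $\int dX$ includes the sums over
sites and spins. For a set $S$, the norm $\|W\|_S$ uses instead the smallest diameter
obtained by adding a point of $S$. We write $\|W\|_*$ when $S$ is the world line of the
barrier.

We use the following published bound~\cite{salm}. Suppose that
$|\det[\langle p_a,q_b\rangle\Gamma(X_a,Y_b)]|\leq(\kappa^2\Lambda)^l$ for all
$l\times l$ matrices formed with unit vectors $p_a,q_b$, that $\Gamma$ has $L^1$ norm
$O(1/\Lambda)$, and that $r\geq3\kappa$. Then the term of order $l$ in $V$ satisfies
\begin{equation}
\|{\cal E}^{(l)}_\Gamma(V)\|_{r/3}\leq C^{l-1}\|V\|_r^l ,
\label{tree}
\end{equation}
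where the subscript is the radius in Eq.~(\ref{norm}). The field-independent term is
the integral of a density, which is bounded like a term with $m=0$. The proof joins
the $l$ vertices by a tree of lines $\Gamma$ and puts all other lines in a determinant.
Our weight is submultiplicative along such a tree, so it may be included if it is
included in the norm of $\Gamma$. For the same reason, if one vertex is measured in
$\|\cdot\|_S$, so is the result.

Our covariances satisfy the hypothesis. Since $\Gamma=\Pi\Gamma\Pi$ has operator norm
$O(1/\Lambda)$, and a column of $\Pi$ has $L^2$ norm $O(\Lambda)$, it is a Gram matrix of
vectors of length $O(\Lambda^{1/2})$. In the first step we also use that $G$ has
determinant bound 2 for every self-adjoint $h$~\cite{dero}. We fix $r\geq6\kappa$.

We shall also vary the covariance. By the heat equation for Gaussian convolution,
$d{\cal E}$ consists of ${\cal E}$ with two legs joined by $d\Gamma$, and of two copies of
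${\cal E}$ joined by $d\Gamma$. The choice of legs is paid for by lowering the radius to
$r/4$. Hence a change of $\Gamma$ of relative size $\epsilon$, in the sense of
Eq.~(\ref{kernel}), changes ${\cal E}^{(l)}$ by at most $\epsilon C^l\|V\|^l$. This holds
in $\|\cdot\|_S$ if the change decays away from $S$.

All our kernels are real, conserve charge, and are invariant under spin rotations,
reflection, and time translations. The {\em local part} of a translation-invariant $W$
consists of the value and gradient of $\hat W_1$ at $(\omega,k)=(0,\pm k_F)$, and the values
of $\hat W_2$ at zero frequencies and momenta $\pm k_F$. The local part of a pinned $W$ is
the pair of real numbers
\begin{equation}
m_\pm(W)=\int d\tau\sum_{x,y}\chi_\pm(x)W_1(x,y;\tau)\chi_\pm(y);
\end{equation}
the mixed elements vanish by reflection. Composition with $\Pi$ preserves both kinds.
Denoting by a prime the norm at scale $\Lambda'$, we claim that
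\begin{equation}
\|W\circ\Pi'\|'_r\leq C_0\gamma\,\|W\|_{r/4},
\label{contr}
\end{equation}
{\em and that $\gamma$ may be replaced by $1/\gamma$ if the local part vanishes.} This
holds for translation-invariant $W$ and the clean $\Pi'$, and also for pinned $W$ in
$\|\cdot\|_*$.

Each leg $\Pi'$ costs a factor $C_0$, so the term of degree $2m$ acquires
$(4C_0)^{2m}\gamma^{2-m}$. This proves Eq.~(\ref{contr}), and gives $C_0/\gamma$ for
$m\geq3$. In the clean chain $\Pi'$ is a sum of two waves $e^{\pm ik_F(x-y)}$ with
envelopes that are smooth on the scale $1/\Lambda'$. Choices of signs that violate
momentum conservation give zero, because $\Lambda_0$ is small. For the others, expand the
envelopes about the first argument of $W$, to order zero for $m=2$ and to order one for
$m=1$. The explicit terms are the local part. The remainders gain $\Lambda'd$ and
$(\Lambda'd)^2$, which the weight turns into $\gamma^{-1}$ and $\gamma^{-2}$. Where
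$\Lambda'd>1$ the weight alone gives $\gamma^{-4}$.

For pinned $W$ the ratio of the new weight to the old is at most
$C_0[\gamma^{-4}+(1+\Lambda|x_1|)^{-4}]$. Integrating this against one leg $\Pi'$ gives
$C_0/\gamma$, which settles $m=2$. For $m=1$ expand both legs in the states
$\chi_\pm(k,x)$. Replace $k$ by $k_F$ in the states attached to $W$, and replace the second
time by the first. The explicit term is proportional to $m_\pm$. The remainder gains
$\Lambda'(1+d)$, so the ratio of weights becomes
$C_0[\gamma^{-4}+\gamma^{-1}(1+\Lambda|x_1|)^{-3}]$, whose integral is $C_0/\gamma^2$.
This proves the claim. We take $\gamma$ so large that every factor $C_0/\gamma$ below is at
most $1/8$.

We now run the recursion on the clean infinite chain, with $\delta=0$, and call the result
$V_j^0$. The filters
$\psi_{R,L}(x)=\frac12\psi(x)\pm[\psi(x+1)-\psi(x-1)]/(4i\sin k_F)$ select the waves
$e^{\pm ik_Fx}$, and the conjugate filters define $\bar\psi_{R,L}$. By the symmetries there
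are unique real couplings for which $V^0_j={\cal L}_j\circ\Pi_j+b_j$, where $b_j$ has no
local part and
\begin{align}
{\cal L}=\int dX\Big[&\bar\psi(\nu\Lambda+z\partial_\tau+ah)\psi
+g_1\bar\psi_{R\sigma}\bar\psi_{L\sigma'}\psi_{R\sigma'}\psi_{L\sigma}
+g_2\bar\psi_{R\sigma}\bar\psi_{L\sigma'}\psi_{L\sigma'}\psi_{R\sigma}\nonumber\\
&+\frac{g_4}2\sum_{\alpha=R,L}\bar\psi_{\alpha\sigma}\bar\psi_{\alpha\sigma'}
\psi_{\alpha\sigma'}\psi_{\alpha\sigma}\Big].
\end{align}
Initially the three $g$'s equal $U+O(u^2)$, $\nu_0=\tilde\nu/\Lambda_0+O(u)$, and $z$, $a$,
and $\|b\|$ are $O(u)$. Assume inductively that $|g|\leq Ku$ and $|\nu|\leq K'u$ up to step
$j$. The second condition will be enforced by the choice of $\tilde\nu$.

Let $\zeta_j=\max_{i\leq j}(|z_i|+|a_i|)$, and let $b^>$ be the part of $b$ of degree above two.
The quadratic part $Q$ of $V^0_j$ by itself is mapped to $\hat Q/(1+\hat\Gamma_j\hat Q)$. This has
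the same local part as $Q$, because $\hat\Gamma_j$ vanishes near the Fermi points. Every other
nonlinear term contains a vertex of degree at least four and is $O(u(u+\zeta_j))$. The tadpole
of the $g$ terms has finite range and coefficients $O(u\Lambda_j)$. It adds $O(u)$ to $\nu$ and
$O(u\Lambda_j)$ to $a$ and $b$. Equations (\ref{tree}) and (\ref{contr}) thus give
\begin{align}
\|b^>_{j+1}\|&\leq\tfrac18\|b^>_j\|+Cu(u+\zeta_j),\nonumber\\
\|b_{j+1}\|&\leq\tfrac18\|b_j\|+C(u+\zeta_j)^2+Cu\Lambda_j,\nonumber\\
\zeta_{j+1}-\zeta_j&\leq C\|b_j^>\|+Cu(u+\zeta_j)+Cu\Lambda_j .
\end{align}
The first and third inequalities are linear in $\zeta$, and $Ju\leq C$. Gronwall's inequality
yields
\begin{equation}
\zeta_j\leq Cu,\qquad \|b_j\|\leq C\epsilon_j,\qquad \nu_{j+1}=\gamma\nu_j+O(u),
\label{bulk}
\end{equation}
where $\epsilon_j=u^2+2^{-j}u$. Note that $\sum_{j\leq J}\epsilon_j\leq Cu$. The constant in the
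last relation is independent of $K'$ for small $u$.

Only two things change the $g$'s: nonlinear terms, and contractions of the kernels of $b$ of
degree at least six. Up to $O(u\epsilon_j)$ these kernels are the trees made of two $g$ vertices
and one line $\Gamma_i$ with $i<j$, since the difference obeys the contracting recursion with a
source $O(u\epsilon_j)$. One-particle reducible graphs have no local part. What remains are the
one-loop graphs with lines $\Gamma_j\Gamma_j$ and $\Gamma_j\Gamma_{j-1}$, since the other supports
do not overlap. Linearizing the band costs a relative error $O(\Lambda_j)$. Loops on a single
branch then vanish on integration over the angle in the $(\omega,vq)$ plane. Loops on opposite
branches are equal, up to sign, to
\begin{equation}
I=\int\frac{d\omega\,dq}{(2\pi)^2}\,
\frac{(1-P_{j+1}^2)^2-(1-P_j^2)^2}{\omega^2+v^2q^2}=\frac{\ln\gamma}{2\pi v}.
\end{equation}
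The particle-particle graphs add $-I(2g_1g_2,\,g_1^2+g_2^2)$ to $(g_1,g_2)$, and the particle-hole
graphs add $I(2g_1g_2-2g_1^2,\,g_2^2)$. We obtain the familiar increments~\cite{soly}
$\Delta g_1=-2Ig_1^2$, $\Delta g_2=-Ig_1^2$, and $\Delta g_4=0$, now with a remainder bounded by
$Cu\epsilon_j$. For $g/u$ this is an Euler scheme of step $O(u)$ on a bounded interval. With
$\lambda_j=jU\ln\gamma/\pi v$, which stays away from $-1$, it follows that
\begin{equation}
g_1=\frac U{1+\lambda_j}+O(u^2),\qquad 2g_2-g_1=U+O(u^2),\qquad g_4=U+O(u^2).
\label{g}
\end{equation}
This closes the induction on $g$, if $Ku$ is taken twice as large as these main terms.

Next we include the barrier, still on the infinite chain. With the same couplings and the same
$b_j$, define $p_j$ by
\begin{equation}
V_j={\cal L}_j\circ\Pi_j+b_j+p_j ,
\end{equation}
where ${\cal L}_j$ and $\Pi_j$ are now formed with $h[\eta_j]$. Initially $\eta$ is bare and
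$\|p_0\|_*\leq Cu$. We choose the next barrier by
\begin{equation}
\eta_{j+1,\pm}=\eta_{j,\pm}-m_\pm(p_j)/v .
\label{choice}
\end{equation}
Then $\|(\bar\psi\delta\psi)\circ\Pi_j\|_*\leq C_0\|p_j\|_*$, and by Eq.~(\ref{born}) this term has
the same local part as $p_j$ up to $O(m^2)$. Subtracting the clean recursion from
Eq.~(\ref{step}), we find in $\|\cdot\|_*$
\begin{equation}
p_{j+1}=\big[{\cal E}^{(1)}_{\Gamma_j}(p_j)-(\bar\psi\delta\psi)\circ\Pi_j+F_j\big]\circ\Pi_{j+1}
+O\big(\epsilon_j+\|p_j\|_*^2\big).
\label{pflow}
\end{equation}
Here $F_j$ is the tadpole of the $g$ terms with the pinned part of $\Gamma_j$, and
$\|F_j\|_*\leq Cu$. To check the error, note that at first order ${\cal L}_j$ and the $O(u)$
increment of $\nu$ are reproduced exactly in both theories. The barrier acting on $b_j$, and on the
other increments of ${\cal L}$, gives $O(\epsilon_j)$. The nonlinear terms and the remaining effects
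of $\delta$ give $O((u+\|p_j\|_*)^2)$.

Equations (\ref{contr}) and (\ref{pflow}) imply
\begin{align}
\|p^>_{j+1}\|_*&\leq\tfrac18\|p_j^>\|_*+C(\epsilon_j+\|p_j\|_*^2),\nonumber\\
\|p_{j+1}\|_*&\leq\tfrac18\|p_j\|_*+C(\|p_j^>\|_*+u+\|p_j\|_*^2).
\end{align}
By induction $\|p_j\|_*\leq Cu$ and $\|p^>_j\|_*\leq C\epsilon_j$. Taking the local part of
Eq.~(\ref{pflow}) then gives $m_\pm(p_{j+1})=m_\pm(F_j)+O(\epsilon_j)$.

The last quantity can be calculated. The occupation function of the slice is
$\rho(e)=-\int\frac{d\omega}{2\pi}(P_j^2-P_{j+1}^2)\,e/(\omega^2+e^2)$, which is odd in $e$. For
$x,y\geq x_0$ the pinned part of $\langle\bar\psi(y)\psi(x)\rangle$ is
$-\int_0^\pi\frac{dk}\pi\,\rho(e(k))\cos\theta(k)\cos[k(x+y)+\Sigma(k)]$. Expanding about $k_F$
gives
\begin{equation}
\langle\bar\psi_L\psi_R\rangle=\frac{i\cos\theta}{2\pi}\,\phi(x)\,e^{i(2k_Fx+\Sigma)},
\qquad \phi(x)=-\int dq\,\rho(vq)\sin2qx ,
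\label{friedel}
\end{equation}
and $\int_0^\infty\phi\,dx=-\int dq\,\rho(vq)/2q=\frac12\ln\gamma$. The direct contraction of $g_1$
and the exchange contraction of $g_2$ make
$F_j=(2g_1-g_2)\int dX[\langle\bar\psi_L\psi_R\rangle\bar\psi_R\psi_L+(R\leftrightarrow L)]$.
On $\chi_\pm$ the product $\bar\psi_R\psi_L$ equals $-\frac14e^{-2i(k_Fx+\eta_\pm)}$. Adding both sides
of the barrier, we get
\begin{equation}
m_\pm(F_j)=\mp\frac{\ln\gamma}{4\pi}(2g_1-g_2)\sin\theta\cos\theta+O(u\Lambda_j).
\label{m}
\end{equation}
The error includes the higher orders in $k-k_F$, the sites within the barrier, and the replacement of
the sum over $x$ by an integral. By Eq.~(\ref{choice}),
\begin{equation}
\Delta\theta=\frac{\ln\gamma}{2\pi v}(2g_1-g_2)\sin\theta\cos\theta+O(\epsilon_j),
\qquad\Delta\Sigma=O(\epsilon_j).
\label{flow}
\end{equation}
Equation (\ref{g}) gives $2g_1-g_2=\frac32U/(1+\lambda_j)-\frac12U+O(u^2)$. Summing the increments of
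$\ln\tan\theta$, we find
\begin{equation}
\ln\frac{\tan\theta_j}{\tan\theta^0}=\frac34\ln(1+\lambda_j)-\frac{\lambda_j}4+O(u),
\qquad\Sigma_j=\Sigma^0+O(u).
\label{solved}
\end{equation}
The barrier therefore stays in a compact set on which our bounds are uniform, which closes the
induction. Since $\lambda_J=\lambda+O(u)$, it ends at $\theta_J=\theta_\lambda+O(u)$.

We now return to the ring, and run Eq.~(\ref{step}) there with the barriers just found. For a kernel
$W$ on the chain, let $W^\sharp$ be the following kernel on the ring. It vanishes if $d\geq L/4$.
Otherwise it equals $W$ at the lifted arguments, the leftmost lying in $(-L/2,L/2]$, times the gauge
phases. Let $s_j$ be the norm of $V_j^{\rm ring}-V_j^\sharp$, with radius $r/2$ and without the weight.

To estimate it, fix one argument and surround it by a space-time window of diameter $L/8$. In both
theories discard the vertices and lines that are not inside the window. By the bounds in
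$\|\cdot\|_S$, with $S$ the outside, this changes the result of a step at the fixed argument by
$O(u(L\Lambda_j)^{-4})$. Inside the window the flux can be gauged away. The covariances and the
substitutions then agree to relative accuracy $(L\Lambda_j)^{-4}$. So do $V_j^\sharp$ and $V_j$, because
the two lifts of a point near $L/2$ differ only through the tail of $V_j-V_j^0$, which is $O(u)$ in
$\|\cdot\|_*$. With Eqs.~(\ref{tree}) and (\ref{contr}) this gives
\begin{equation}
s_{j+1}\leq C_0\gamma s_j+Cu(L\Lambda_j)^{-4},\qquad s_0\leq CuL^{-4}.
\end{equation}
The source grows by $\gamma^4>2C_0\gamma$ in each step, so $s_j\leq Cu(L\Lambda_j)^{-4}$. The first three
derivatives in $\Phi$ obey the same recursion, with the lower derivatives as further sources. The powers
of $m$ produced by the gauge phases are absorbed by the smaller radius.

The same comparison applies to the field-independent density. The energy produced in step $j$ is thus a
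flux-independent number, taken from the chain, plus $O(uL\Lambda_j^2(L\Lambda_j)^{-4})$. The factor
$\det(1-A\delta)$ adds a flux dependence $O(u\Lambda_j(L\Lambda_j)^{-4})$. Both errors sum to $O(u/L)$.
One integration, with covariance $P_J^2G$, remains. By Eqs.~(\ref{levels}) and (\ref{solved}) the ring
with barrier $\eta_J$ has a gap of order $1/L\sim\Lambda_J$ about the Fermi level, for all $\Phi$. We may
smooth the function $P_J^2G$ inside this gap without changing the operator. Equations (\ref{kernel}) and
(\ref{tree}) then apply, and the last integration contributes $O(L\Lambda_J^2u)=O(u/L)$. All these bounds
are uniform in $\beta\geq L$. As $\beta\to\infty$, the grand potential $\Omega$ is therefore that of the
free ring $h[\eta_J]$, plus a constant, plus a remainder that is $O(u/L)$ with two derivatives in $\Phi$.

It remains to choose $\tilde\nu$ and to identify the particle number. Let the coupling take any value $U'$
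between 0 and $U$, keeping $u=|U|$ in the bounds. By Eq.~(\ref{bulk}), for large $K'$ a trajectory that
reaches $\nu_j=\pm K'u$ leaves $[-K'u,K'u]$ on the same side at the next step. The points $(U',\tilde\nu)$
whose trajectories leave upward by step $J$, and those that leave downward, thus form disjoint open sets.
These contain the top and the bottom edge of the rectangle $|\tilde\nu|\leq2K'u\Lambda_0$. Their closed
complement separates the two edges, and so contains a connected set joining $U'=0$ to $U'=U$. On this set
all the above bounds hold, and the set does not depend on $\Phi$.

Near each of its points, with the $\eta_j$ held fixed, the expansion on the ring converges for complex $U'$
and $\mu$, uniformly in $\beta$. Hence $\Omega$ is analytic there, and the integer
$N=-\partial\Omega/\partial\mu$ is constant along the set. At $U'=0$ we have $\nu_J=\tilde\nu/\Lambda_J$, so
$\tilde\nu=O(u/L)$ lies within the gap and $N=2n$. Consequently $\Omega=E(\Phi)-2n\mu$ at $U'=U$. Equations
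(\ref{free}) and (\ref{solved}) now give Eq.~(\ref{main}). The $O(1/L)$ errors in $D_c$ come from the free
ring and from the shift of $k_F$. They change by $O(|\lambda|/L)=O(u)$ when $U$ is switched on, which gives
the statement about $D_c(U)-D_c(0)$. This completes the proof.

The result has a simple interpretation, due to Matveev, Yue, and Glazman~\cite{myg}. The barrier creates the
Friedel oscillation of Eq.~(\ref{friedel}). Its Hartree potential, of strength $2g_1$, partly cancels the
reflected wave, whereas its exchange potential, of strength $g_2$, reinforces it. The factor 2 comes from
spin and lets the Hartree term win at short distances. At longer distances $g_1$ decays, and the two terms
balance when $g_1=U/3$. This is the maximum at $\lambda=2$.

Let us set our result beside the earlier ones. It extends the observation of Li and Xie~\cite{li} from one
small ring to all long rings, at every $t'<1$ and away from half filling. It also confirms their suspicion
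that the $2k_F$ interaction is responsible. The dependence of the optimal $U$ on $t'$ that they saw is absent
from the leading asymptotics. We have not estimated our constants, so we make no quantitative claim about eight
sites. Equations (\ref{g}) and (\ref{flow}), without their error terms, are the leading-logarithm equations of
Ref.~\cite{myg}. Gogolin and Prokof'ev~\cite{gogo} obtained the free-ring current and proposed to insert in it a
renormalized transmission. The form of Eq.~(\ref{main}) could thus be anticipated from those two works. What is
new is that it is a theorem about the $1/L$ term in the energy of the lattice model, with all orders in $U$ and
all irrelevant operators bounded.

Our treatment of the clean flow follows the general lines of Refs.~\cite{bfm,gmr}, and the separation of bulk and
pinned kernels follows Refs.~\cite{anti,agg}. In Ref.~\cite{anti} the marginal boundary term is removed by a
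counterterm, and the correction to the total energy is bounded by a small positive power of $L$. Here that term is
allowed to flow by an amount of order one, through Eqs.~(\ref{step}) and (\ref{choice}), and the flux dependence is
resolved to $O(1/(L\ln L))$. Our proof does not reach the power law of Refs.~\cite{kane,furu} at fixed $U$ and
$L\to\infty$, nor the region $\lambda\leq-1$, where a spin gap is expected.

The argument extends to half filling, $n=L/2$, for $\lambda$ in a compact subset of $(-1,1)$. Now $k_F=\pi/2$ and
$\Sigma^0=0$. The local part has one more term,
$\frac12g_3[\bar\psi_{R\sigma}\bar\psi_{R\sigma'}\psi_{L\sigma'}\psi_{L\sigma}+(R\leftrightarrow L)]$, and the estimates
are unchanged. The one-loop increments~\cite{soly} become $\Delta g_1=-2Ig_1^2$, $\Delta g_2=I(g_3^2-g_1^2)$, and
$\Delta g_3=2Ig_3(2g_2-g_1)$. Thus $g_1$ is as before, and both $g_3$ and $2g_2-g_1$ equal $U/(1-\lambda_j)+O(u^2)$.
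The new tadpole $g_3\langle\bar\psi_R\psi_L\rangle\bar\psi_R\psi_L+(R\leftrightarrow L)$ adds
$g_3(\ln\gamma/4\pi)\cos\theta\sin(2\Sigma\pm\theta)$ to Eq.~(\ref{m}). Then $\Delta\Sigma=O(u|\Sigma|+\epsilon_j)$, so
$\Sigma$ remains $O(u)$. In Eq.~(\ref{flow}), $2g_1-g_2$ is replaced by $2g_1-g_2-g_3=\frac32(g_1-g_3)+O(u^2)$.
Equations (\ref{main}) and (\ref{dc}) therefore hold with
\begin{equation}
\tan\theta_\lambda=\frac{2t'}{1-t'^2}\,(1-\lambda^2)^{3/4},
\end{equation}
and at this density there is no enhancement at leading order.

To summarize, we have found the persistent current and the charge stiffness of a long Hubbard ring with an arbitrary
weak link, at bounded $U\ln L$ and with a proved error of relative order $1/\ln L$. Away from half filling, attraction
{\em lowers} $D_c$. Repulsion first {\em raises} it, to a maximum at $U\simeq2\pi v/\ln L$, and then drives it toward
zero. At half filling either sign of the interaction lowers it. The enhancement seen in small rings and the insulating
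behavior predicted for Luttinger liquids are thus parts of a single curve.

\end{document}
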